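# Communication-efficient secret sharing from one equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Langberg, Kliewer and Bruck determined how much must be downloaded to recover a shared secret from $d$ parties. They, and independently Bitar and El Rouayheb, gave an explicit rate-optimal scheme that attains this minimum for all $d$ at once. That scheme uses a recursively filled array which is decoded layer by layer. We give a short proof of the theorem, with the same field size and share length, that needs no such array. The secret is one polynomial $f$, and the shares are a random solution of

$$\sum_i a_i^t c_i\equiv \Delta^t f \pmod{(x-1)^b},\qquad 0\le t<n-z,$$

where $\Delta$ is a difference operator. Decoding comes down to one Hermite interpolation.

## 1. The theorem

Let $\mathcal Q$ be an alphabet of size $Q\ge2$. Let $k\ge1$ and $r,z\ge0$ be integers with $z<n-r$. An *$(n,k,r,z)$ scheme* is a randomized encoding of a secret in $\mathcal Q^k$ into shares $c_1,\dots,c_n\in\mathcal Q$, one per party, with two properties.

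- **Privacy.** The joint distribution of any $z$ shares does not depend on the secret.
- **Reliability.** Any $n-r$ shares determine the secret.

These are equivalent to the entropy conditions of [1] for a uniform secret.

A user contacts a set $I$ of $d\ge n-r$ parties. Each party $i\in I$ sends a function of its share, with values in a set $S_i$. The function may depend on $I$, and the messages together must determine the secret. The *bandwidth* is $\sum_{i\in I}\log_Q|S_i|$. The communication overhead of [1] is the bandwidth minus $k$.

The main result of [1] consists of its Theorems 1 and 2. We state it with the parameters of the construction given there.

**Theorem A.**

1. Every $(n,k,r,z)$ scheme has $k\le n-r-z$, and decoding from $d$ parties requires bandwidth at least $kd/(d-z)$.
2. Let $k=n-r-z$, let $q>n$ be any prime power, and let $\mathcal D\subseteq\{n-r,\dots,n\}$ contain $n-r$. Put $b=\operatorname{lcm}\{d-z:d\in\mathcal D\}/k$. There is an explicit $\mathbb F_q$-linear $(n,k,r,z)$ scheme over $\mathcal Q=\mathbb F_q^b$ that has bandwidth exactly $kd/(d-z)$ for every $d\in\mathcal D$ and every set of $d$ parties. Each party reads only the symbols it sends, and their positions depend only on $d$.

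The substance is part 2. We obtain it from the following statement, which involves neither $\mathcal D$ nor a divisibility condition.

**Theorem B.** Let $k=n-r-z\ge1$, let $q>n$ be a prime power, and let $b\ge1$. Equation (1) below defines an $\mathbb F_q$-linear $(n,k,r,z)$ scheme over $\mathbb F_q^b$. For every $d$ with $n-r\le d\le n$, the secret can be recovered from the first

$$\ell=\left\lceil \frac{kb}{d-z}\right\rceil$$

symbols of each of any $d$ shares.

## 2. Previous proofs and what is new

Wang and Wong [2] introduced the problem. For perfect schemes, where $z=n-r-1$, they proved the lower bound and gave schemes attaining it. The general lower bound is due to Huang, Langberg, Kliewer and Bruck [1].

Part 2 was proved in [1, Section IV] and, for the full range of $d$, independently by Bitar and El Rouayheb [3]. The two constructions are essentially the same and are known as *Staircase codes*. Martínez-Peñas [4] recast them in terms of nested linear codes, which makes the privacy argument short. The staircase argument is the simplest previous proof of part 2 that we know.

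There are other approaches. A random-coding proof over large fields appears in [1, Section VI]. Schemes connected with the repair of storage codes appear in [5, 6], and schemes over extension fields appear in [7].

Apart from privacy, the staircase proof has four steps.

1. Sort $\mathcal D$ as $d_1>d_2>\cdots$ and create a layer of polynomials of degree less than $d_j$ for each $j$. The first layer holds the secret. Layer $j>1$ has $kb/(d_j-z)-kb/(d_{j-1}-z)$ polynomials.
2. Fill each later layer by copying a band of coefficients from all earlier layers.
3. Check by counting that the copied coefficients fit.
4. Decode backwards through the layers, showing at each stage that enough coefficients are known to interpolate the next layer.

**What is new** is the scheme (1) and its analysis, which remove all four steps. The encoder is one formula, and every set of parties decodes through one identity, equation (2). The only auxiliary statement is a short lemma about a single polynomial. Beyond that, we use only the invertibility of Vandermonde matrices, the Chinese remainder theorem, and the fact that $\mathbb F_q^*$ is cyclic. The lower bound in Section 4 is the known argument, included for completeness.

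The ingredients are classical.

- Encoding a secret as a syndrome is the coset coding of Ozarow and Wyner [8].
- Eliminating absent parties with a polynomial that vanishes at their points is standard in Reed–Solomon erasure decoding. Parity checks built from powers of operators are used for repair by Ye and Barg [9].
- Trading the number of interpolation points against their multiplicity underlies the codes of Rosenbloom and Tsfasman [10].
- The operator $\Delta$ is Jackson's derivative, up to a scalar. Venkitesh [11] uses it for polynomial codes over finite fields.

## 3. Proof of Theorem B

Fix distinct nonzero elements $a_1,\dots,a_n\in\mathbb F_q$ and a generator $\gamma$ of $\mathbb F_q^*$. Define a linear operator on $\mathbb F_q[x]$ by

$$(\Delta g)(x)=\frac{g(\gamma x)-g(x)}{x}.$$

The numerator has no constant term, so $\Delta g$ is a polynomial. The operator $\Delta$ kills constants and lowers the degree of every other polynomial.

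As with ordinary finite differences, the differences of $g$ at one point give $g$ at the subsequent points.

**Lemma.** Let $w,\ell\ge1$. The residues of $g,\Delta g,\dots,\Delta^{w-1}g$ modulo $(x-1)^\ell$ determine $g$ modulo $(x-\gamma^s)^\ell$ for all $0\le s<w$.

*Proof.* The case $w=1$ is trivial. For $w>1$, induction gives both $g$ and $\Delta g$ modulo $(x-\gamma^s)^\ell$ for all $s\le w-2$. So we know $g(\gamma x)=g(x)+x(\Delta g)(x)$ modulo $(x-\gamma^{w-2})^\ell$. Replacing $x$ by $x/\gamma$ gives $g$ modulo $(x-\gamma^{w-1})^\ell$. ∎

**The scheme.** The secret is a polynomial $f\in\mathbb F_q[x]$ of degree less than $kb$. Each share lies in $R=\mathbb F_q[x]/((x-1)^b)$ and is stored as its $b$ coefficients in the basis $1,x-1,\dots,(x-1)^{b-1}$. Thus the first $\ell$ symbols of a share are its residue modulo $(x-1)^\ell$.

The dealer picks $(c_1,\dots,c_n)\in R^n$ uniformly among the solutions of

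$$\boxed{\ \sum_{i=1}^n a_i^t\,c_i\equiv\Delta^t f \pmod{(x-1)^b},\qquad 0\le t<n-z.\ }\tag{1}$$

**Privacy.** Fix $f$ and give any $z$ shares arbitrary values. Then (1) is a square Vandermonde system in the other $n-z$ shares, so it has exactly one solution. Hence solutions exist, and any $z$ shares are uniform on $R^z$, whatever $f$ is. In particular, the dealer can draw $c_1,\dots,c_z$ uniformly and solve for the rest. This encoder is $\mathbb F_q$-linear.

**Recovery.** Let $I$ be a set of $d\ge n-r$ parties. Put $w=d-z$ and $\ell=\lceil kb/w\rceil$. Since $w\ge k$, we have $\ell\le b$. Define

$$P(y)=\prod_{j\notin I}(y-a_j),\qquad g=P(\Delta)f.$$

For $0\le t<w$, the polynomial $y^tP(y)$ has degree less than $w+(n-d)=n-z$, and it vanishes at $a_j$ for $j\notin I$. Combining the equations (1), with its coefficients as weights, gives

$$\sum_{i\in I}a_i^tP(a_i)\,c_i\equiv\Delta^t g\pmod{(x-1)^\ell},\qquad 0\le t<w.\tag{2}$$

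The user can compute the left sides from the first $\ell$ symbols of the shares in $I$. By the Lemma, the user then knows $g$ modulo $(x-\gamma^s)^\ell$ for $0\le s<w$.

These moduli are pairwise coprime, because $w\le n\le q-1$. Their product has degree $w\ell\ge kb>\deg g$. The Chinese remainder theorem therefore gives $g$.

Finally, $\Delta$ lowers degrees, so $P(\Delta)$ is triangular in the monomial basis, with every diagonal entry equal to $P(0)\ne0$. Hence $g$ determines $f$. The case $d=n-r$ is reliability. This proves Theorem B. ∎

## 4. Proof of Theorem A

**Part 2.** Apply Theorem B with the stated $b$, which is an integer because $n-r\in\mathcal D$. For $d\in\mathcal D$, the number $d-z$ divides $kb$. So each contacted party reads and sends exactly its first $kb/(d-z)$ field symbols. One symbol of $\mathcal Q$ consists of $b$ field symbols, so the bandwidth is $kd/(d-z)$.

**Part 1** (following [1, 2]). Number the contacted parties so that $|S_1|\le\dots\le|S_d|$. Fix values of the last $z$ of their shares that occur together with positive probability. By privacy, these values occur with positive probability under every secret. So, with the last $z$ messages fixed, the first $d-z$ messages must still distinguish all $Q^k$ secrets. This gives

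$$\sum_{i=1}^{d-z}\log_Q|S_i|\ge k.$$

These are the $d-z$ smallest terms of the bandwidth, so the average of all $d$ terms is at least $k/(d-z)$. The bandwidth is therefore at least $kd/(d-z)$.

Downloading $n-r$ whole shares has bandwidth $n-r$. Hence $n-r\ge k(n-r)/(n-r-z)$, that is, $k\le n-r-z$. ∎

## 5. An example and remarks

Nothing in this section is needed for the proofs.

**Example.** Take $n=4$, $r=2$, $z=k=1$, $q=5$, $\gamma=2$, $a_i=i$ and $b=6$. The secret $f$ has degree less than 6, and the shares satisfy

$$\sum_i c_i\equiv f,\qquad \sum_i i\,c_i\equiv\Delta f,\qquad \sum_i i^2c_i\equiv\Delta^2f\pmod{(x-1)^6}.$$

| Parties | Symbols from each | The user learns | Modulo |
|---|---|---|---|
| $1,2,3,4$ | 2 | $f$ | $(x-1)^2(x-2)^2(x-4)^2$ |
| $1,2,3$ | 3 | $(\Delta-4)f$ | $(x-1)^3(x-2)^3$ |
| $1,2$ | 6 | $(\Delta-3)(\Delta-4)f$ | $(x-1)^6$ |

Each modulus has degree 6, so each row determines $f$. The downloads of 8, 9 and 12 field symbols meet the lower bound.

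**Prime fields.** If $q$ is prime, or more generally if the characteristic is at least $n-z$, even the Lemma can be dropped. Replace $\Delta$ by the shift $(Tg)(x)=g(x+1)$, and require $a_i\ne1$ in place of $a_i\ne0$. The right side of (2) becomes $g(x+t)$, which directly gives $g$ modulo $(x-1-t)^\ell$. The points $1,\dots,w$ are distinct, and $P(T)$ is triangular with diagonal entries $P(1)\ne0$. The only purpose of $\Delta$ is to cover every prime power $q>n$.

**Short shares.** For any $b$, the download in Theorem B exceeds the lower bound by fewer than $d$ field symbols. For $\varepsilon>0$, take $b=\lceil (n-z)/(\varepsilon k)\rceil$. Then $kb/(d-z)\ge1/\varepsilon$, so the bandwidth is within a factor $1+\varepsilon$ of the lower bound for all $d$ at once.

**Computation.** The encoder uses $zb$ random field symbols, as in [1]. The decoder forms the sums (2), fills in the triangular difference table of the Lemma, interpolates $g$, and solves one triangular system. Both take a number of field operations polynomial in $n$ and $b$. Our encoder differs from that of [1], and we do not claim the early decoding of individual secret symbols that is discussed there after Theorem 2.
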